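# The fixed intersection conjecture and the Caro–Hansberg orientation problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruslys conjectured that, for $n\ne 2p$, every nonconstant map on the $p$-subsets of $[n]$ preserves the intersection size of some pair of distinct sets. We prove this whenever $p\ge 9$ and $n-p\ge 9$, which leaves only finitely many pairs $(n,p)$. We also show that this property is equivalent, for all parameters, to a positive answer to a question of Caro and Hansberg on orienting hypergraphs. Hence, for every large uniformity $r$ and every $p$, the answer to their question is positive exactly when $r\ne 2p$.

## 1. Introduction

Write $[n]^{(p)}$ for the family of $p$-subsets of $[n]$. An *orientation* of an $r$-uniform hypergraph orders each of its edges. For a $p$-set $A$ of vertices and $I\in[r]^{(p)}$, let $d_I(A)$ count the edges in which $A$ occupies the positions $I$. Call the orientation *good* if every $A$ has $d_I(A)=0$ for some $I$.

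If a good orientation exists, the $p$-sets of vertices can be coloured with $\binom rp$ colours so that no edge has all its $p$-subsets of one colour. Caro and Hansberg [2] proved the converse for $p=1$ and asked whether it holds in general. Let $\mathrm{CH}(r,p)$ be the statement that it does.

Gruslys [3] introduced the *fixed intersection property* $\mathrm{FIP}(n,p)$: for every nonconstant $f:[n]^{(p)}\to[n]^{(p)}$ there are distinct $x,y$ with $|f(x)\cap f(y)|=|x\cap y|$. He showed that:

- $\mathrm{FIP}(r,p)$ implies $\mathrm{CH}(r,p)$;
- $\mathrm{FIP}(n,p)$ holds for $n\ge n_0(p)$, by a Ramsey and compactness argument that gives no bound on $n_0(p)$;
- $\mathrm{FIP}(2p,p)$ fails for $p\ge2$, and $\mathrm{CH}(4,2)$ fails.

He checked some small cases by computer and conjectured that $\mathrm{FIP}(n,p)$ holds whenever $n\neq 2p$. He also asked whether the failure of FIP always implies the failure of CH. I know of no later progress on these problems.

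**Theorem 1.** *If $p\ge9$, $n-p\ge 9$ and $n\ne2p$, then $\mathrm{FIP}(n,p)$ holds.*

Thus for $p\ge 9$ one may take $n_0(p)=2p+1$, which is best possible.

**Theorem 2.** *For all $1\le p\le r$, $\mathrm{CH}(r,p)$ is equivalent to $\mathrm{FIP}(r,p)$. In particular, $\mathrm{CH}(2p,p)$ fails for every $p\ge2$.*

Complementation shows that $\mathrm{FIP}(n,p)$ and $\mathrm{FIP}(n,n-p)$ are equivalent. Using Gruslys's theorem for $p\le 8$, we obtain the following.

**Corollary 3.** *There is an absolute constant $r_0$ such that, for all $r\ge r_0$ and $1\le p\le r$, each of $\mathrm{CH}(r,p)$ and $\mathrm{FIP}(r,p)$ holds if and only if $r\ne2p$.*

We do not settle the finitely many remaining pairs, all of which have $\min(p,r-p)\le8$.

A counterexample to FIP gives a partition of the symmetric group into cosets of set stabilisers. We encode the neighbourhood of one coset by a two-coloured grid. Unless a particular five-point configuration, the *pinwheel*, occurs, this grid decomposes recursively and $f$ is constant (Section 3). Sections 4 and 5 show that a pinwheel forces $\min(p,n-p)\le 8$. The decomposition is modelled on Seinsche's theorem on graphs with no induced four-vertex path [7], and two counting steps use Lubell's method [5]. Section 6 proves Theorem 2.

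## 2. Tilings and coloured grids

We write small sets and unions by juxtaposition. Let $|V|=|V'|$. For $A\subseteq V$ and $B\subseteq V'$ of equal size, the *tile* $[A\to B]$ is the set of bijections $\sigma:V\to V'$ with $\sigma(A)=B$. We call $A$ its *source set* and $B$ its *target set*. Complementing both gives the same tile.

Tiles $[A\to B]$ and $[A'\to B']$ meet if and only if $|A\cap A'|=|B\cap B'|$, or equivalently $|A\triangle A'|=|B\triangle B'|$. A *tiling* is a partition of all bijections into tiles. Inverting all bijections gives the *inverse tiling*.

If $f$ fixes no intersection, the $\binom np$ tiles $[x\to f(x)]$ are disjoint and each has $p!(n-p)!$ elements. They therefore form a tiling $\mathcal T_f$. When $n\ne2p$, this tiling has the following property.

**(F)** *However a tile is written as $[A\to B]$, we have $|A|\in\{p,n-p\}$, and $A$ determines the tile.*

Given a tiling, a bijection $\sigma$ and $S\subseteq V$, the bijections that agree with $\sigma$ outside $S$ inherit a tiling. This is the *restriction* to $S$. We identify its tiles with the original tiles they come from.

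### The grid

Fix a *base* tile $[P\to P']$ of a tiling, with $P$ and $Q=V\setminus P$ nonempty. An element $\sigma$ of the base is a *position*. Points of $P$ are *rows*, points of $Q$ are *columns*, and a pair $e=ab$ with $a\in P$, $b\in Q$ is a *cell*. We identify a set of rows and columns with the *subgrid* of cells it contains.

The *tile of $e$* is the tile containing $\sigma\circ(a\,b)$. It does not contain $\sigma$, so its source set separates $a$ from $b$. It can therefore be written uniquely as
$$[\,P\triangle D_e\to P'\triangle\sigma(D_e\setminus e)\,],\qquad e\subseteq D_e. \tag{1}$$
Distinct cells $e,g$ have distinct tiles, and the disjointness of these tiles says that
$$|D_e\cap D_g\cap(e\cup g)|\ne2. \tag{2}$$

Join two cells by an edge if they share a row or column. For such cells, (2) says that $g\subseteq D_e$ if and only if $e\subseteq D_g$. Colour the edge *red* if these hold, and *blue* otherwise. For disjoint cells, (2) gives the following.

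**Square rule.** *A $2\times2$ subgrid never has exactly two red edges.*

Restrictions inherit the colouring. Rows and columns play symmetric roles. Passing to the inverse tiling exchanges the colours, since (identifying points through $\sigma$) it replaces $D_e$ by $(V\setminus D_e)\cup e$. When two rows are under discussion, the edge joining them in a column is the *rung* at that column.

The next rule follows directly from (1).

**Exchange rule.** *Exchange the images of two columns $c,c'$, and let $D'$ denote the new sets.*

- *If $e$ avoids $c,c'$ and $D_e$ contains both or neither, then $D'_e=D_e$.*
- *If $cc'$ is blue in row $a$, then $D'_{ac}=D_{ac}$. If it is red, then $D'_{ac'}=D_{ac}$.*

### Pinwheels

A *pinwheel* is the following tiling, with source $\{o\}\cup X\cup Y$ and target $\{o'\}\cup U\cup W$, where $X,Y,U,W$ are pairs. Its *centre* is $[o\to o']$, and its other eight tiles are
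$$t_x=[ox\to U],\quad t_u=[Y\to o'u],\quad t_y=[oy\to W],\quad t_w=[X\to o'w], \tag{3}$$
for $x\in X$, $u\in U$, $y\in Y$, $w\in W$. It has the *rotation* symmetry $X\to U\to Y\to W\to X$, $o\leftrightarrow o'$, which exchanges source and target. A tiling *contains a pinwheel* if some restriction is one.

**Lemma 4.** *If the red edges in a row induce a four-vertex path, the restriction to that row and those four columns is a pinwheel. The tiles of the four cells have, in order, the forms $t_u,t_x,t_y,t_w$. Moreover, a five-point tiling containing the centre and all $t_x,t_u,t_y$ is the pinwheel (3).*

*Proof.* Let the row be $o$ and the path be $1,2,3,4$, and label targets so that $\sigma$ fixes $1,\dots,4$. The four cells have tiles
$$[12\to o'2],\quad[123\to o'13],\quad[234\to o'24],\quad[34\to o'3].$$
Exchange the images of $2$ and $3$. By the exchange rule, the tile of cell $o1$ is now $[13\to o'2]$ or $[134\to o'24]$. The first meets $[34\to o'3]$, so the second is present. By symmetry, so is $[124\to o'13]$.

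Exchange instead the images of $1$ and $4$. The tile of $o2$ is now $[123\to o'34]$ or $[12\to o'4]$. The first meets $[234\to o'24]$, so the second is present. By symmetry, so is $[34\to o'1]$.

These eight tiles and the base cover all $120$ bijections. They form the pinwheel with $Y=12$, $X=34$, $U=24$, $W=13$. The last assertion holds because the tiles of the first three cells already determine all six edges. ∎

**Lemma 5.** *Suppose the tiling contains no pinwheel. Consider two rows and columns $1,2,3$. Suppose the rungs at $2,3$ have one colour, the rung at $1$ has the other, and the edges $12,13$ have different colours. Then in both rows the edge $23$ has the colour of its rungs.*

By the square rule, the colours of $12$ and $13$ do not depend on the row.

*Proof.* Suppose not. By symmetry we may assume that the rung at $1$ and the edge $12$ are red, and that $23$ is red in row $a$. Then $23$ is blue in the other row $a'$. Restrict to these five points and take $\sigma$ to be the identity. By (1), the tiles include
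$$[a\to2],\quad[12\to a2],\quad[123\to123],\quad[a'23\to aa'2],\quad[a'3\to23].$$
Use $[a\to2]$ as the base and the transposition $(a\,2)$ as the position. The last four tiles are then those of the cells $a1,a2,a3,aa'$. They give an induced red path $1,2,3,a'$, contrary to Lemma 4. ∎

## 3. Tilings without pinwheels

In this section the tiling contains no pinwheel. The same is then true of its inverse and its restrictions, so the next lemma also applies inside every subgrid.

**Lemma 6.**

(a) *If a monochromatic path leads from a cell $e$ to a cell containing a point $u$, then such a path of the same colour exists with length at most two.*

(b) *Every red or blue component is a subgrid.*

(c) *A grid with at least two cells is not connected in both colours.*

(d) *The red components do not depend on the position $\sigma$. Neither do the images under $\sigma$ of the blue components.*

*Proof.* In (a), (b) and (d) it suffices to treat red.

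(a) Call a cell $g\not\ni u$ *marked* if $u\in D_g$. A shortest path of length at least three contains a red path $e_0,e_1,e_2$ in which only $e_0$ is marked. We show that $e_2$ has a marked red neighbour, which gives a shorter path.

If the three cells lie in one row, then $e_0e_2$ is red. This follows from Lemma 4 if $u$ is a column, and from Lemma 5 if $u$ is a row. The case of one column is symmetric.

Otherwise write $e_0=ab$ and $e_2=a'b'$, and assume by symmetry that $u$ is a column.

Suppose $e_1=a'b$. The rung at $b$ is red and $bu$ has different colours in the two rows, so the rung at $u$ is red. Lemma 5 forces the rung at $b'$ to be red too. Since $b'u$ is blue in row $a'$, it is red in row $a$. So $ab'$ is the required neighbour.

Suppose $e_1=ab'$. The rung at $b'$ is red and $b'u$ is blue in both rows, so the rung at $u$ is blue. Since $bu$ is red in row $a$, Lemma 5 forces the rung at $b$ to be red. Then $bu$ is red in row $a'$ by the square rule, and $bb'$ is red in row $a'$ by Lemma 5. So $a'b$ is the required neighbour.

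(b) Suppose the component of $ab$ meets row $u$. By (a), it contains $ub$ or a red path $ab,ab',ub'$. In the second case it contains $ub$ by the square rule. The same holds for columns.

(c) Suppose the grid is connected in both colours. Fix a cell $e$ and choose a red neighbour $g$ with $D_e\cup D_g$ maximal. Let $z$ be the point of $g\setminus e$. By (a) there is a blue path $e,h,h'$ with $z\in h'$. Let $u$ be the point of $h\setminus e$. Either $h'=g$, or $e,h,h',g$ is a square in which $h'g$ must be blue. In both cases $u\notin D_e\cup D_g$.

By (a), $u\in D_{g'}$ for some red neighbour $g'$ of $e$. By maximality, some $v\in D_g$ lies outside $D_e\cup D_{g'}$. Put $S=e\cup g'\cup\{u,v\}$. In $S$ the only red neighbour of $e$ is $g'$. By (a) and (b), the red component of $e$ in $S$ is $S\setminus\{v\}$, which contains $h$.

However, $S\cup\{z\}$ is red-connected by (b). In it, a shortest red path from $h$ to a cell containing $v$ has length at most two and must leave $S$. Its middle cell is therefore $h'$. This is impossible, as $hh'$ is blue.

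(d) By symmetry it suffices to show that the ends of a red edge $gh$ remain red-connected when the images of two columns $c,c'$ are exchanged. By (b), if an old set $D$ reappears as a set $D'$, all cells contained in it are red-connected afterwards. By the exchange rule we may therefore assume that $g,h$ avoid $c,c'$, and that each of $D_g,D_h$ contains exactly one of $c,c'$. Say $g=ab$ and $c\in D_g$.

Suppose $h=ab'$. If $c\in D_h$, then $g,h\subseteq D_{ac}$. Otherwise $cc'$ is red in row $a$ by Lemma 4, and the sets $D_{ac},D_{ac'}$ connect $g$ to $h$.

Suppose $h=a'b$. If the rung at $c$ is red, then $g,h\subseteq D_{ac}$. Otherwise $bc$ is red in both rows, so $bc'$ is blue in both, and the rung at $c'$ is blue. By Lemma 5, $cc'$ is blue in both rows. Thus $D_{ac}$ and $D_{a'c}$ are unchanged, and the square rule keeps $gh$ red. ∎

**Proposition 7.** *Let $2\le p\le n-2$ and $n\ne 2p$. If $\mathcal T_f$ contains no pinwheel, then $f$ is constant.*

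*Proof.* Otherwise there are $x,y$ with $|x\triangle y|=2$ and $f(x)\ne f(y)$. Take the base $[x\to f(x)]$. The cell $e=x\triangle y$ has $D_e\ne e$ by (1), so there is a red edge.

For a subgrid $S$ and position $\sigma$, an *$S$-position* is a position agreeing with $\sigma$ outside $S$. Call $(S,\sigma)$ *closed* if $D_e\setminus S$ is the same for all cells $e\subseteq S$ and all $S$-positions. The whole grid is closed. By Lemma 6(d), a red or blue component of a closed $S$, taken at any $S$-position, is closed.

Starting from the whole grid, pass in this way to a proper component containing a red edge for as long as possible. We reach a closed red-connected subgrid $K$. Call its blue components *blocks*. There are at least two blocks, and at no $K$-position does a block contain a red edge. Hence
$$D_e\cap K=(K\setminus L)\cup e\quad\text{for each cell $e$ of a block $L$.} \tag{4}$$

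The blocks have three properties.

1. *Two blocks share at most one point.* They share no cell, and sharing two rows or two columns would violate the square rule.
2. *The number of columns minus the number of rows of a block takes at most two values.* This follows from (4) and (F).
3. *No two blocks have the same shape.* If $L_1,L_2$ did, choose a $K$-position $\tau$ with $\tau(L_1)=\sigma(L_2)$. Then $L_1$ is a block at both $\sigma$ and $\tau$. By (1) and (4), a cell of $L_1$ has tiles with the same source set but different target sets at these positions, contrary to (F).

In particular, at most two blocks have any given number of rows, and likewise for columns.

*Case 1: $K$ has at least two rows and two columns.* Let $m$ be the largest side length of a block, and assume that the block $L$ has $m$ rows. Then $m\ge2$, and there are at most $2m$ blocks. Let $j$ be the number of columns of $K$ outside $L$.

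If $j=0$, every other block has one column, and every column meets such a block. So there are exactly two columns with one such block each. These two blocks have the same shape, a contradiction.

If $j\ge1$, each row of $L$ meets another block, and no other block meets two rows of $L$. So there are at least $m+1$ blocks. Since there are at most $2m$, some row of $L$ meets only one other block, and that block contains all $j$ columns. The remaining $(m-1)j$ cells in the rows of $L$ then lie in distinct one-column blocks. When $j=1$ there are at least $m$ one-column blocks. In either case $m=2$.

By properties 2 and 3 there are now exactly three blocks, of areas $1$, $2$ and $4$. But $K$ cannot have area $7$.

*Case 2: $K$ has one row $a$ and $k$ columns* (the case of one column is symmetric). There are exactly two blocks, of different lengths $k_1,k_2\ge1$, with $k_1+k_2=k$. As $K$ is not the whole grid, it is a red component of the preceding closed subgrid $S$. By (F), the quantity
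$$|D_e\cap S\cap Q|-|D_e\cap S\cap P|$$
takes at most two values over all cells of $S$ and all $S$-positions. By (4), these values are $k_1$ and $k_2$.

Suppose $S$ has more than $k$ columns. Fix $e\subseteq K$ and choose an $S$-position $\tau$ uniformly at random. Then $D_e\cap S=e\cup J$, where $J\subseteq K\setminus e$ has size $k_1$ or $k_2$. By (F), $J$ determines the tile and hence $\tau(J)$. So each $J$ occurs with probability at most $1/\binom{k+1}{|J|}$. This gives the contradiction
$$1\le\sum_{i=1}^2\frac{\binom{k-1}{k_i}}{\binom{k+1}{k_i}}<\sum_{i=1}^2\frac{k-k_i}{k}=1.$$

So $S$ has the same columns as $K$, and it has another row. As $k_1,k_2\ge1$, that row has a red edge $bb'$. Its red component $K'$ in $S$ avoids row $a$. Choose a $K$-position at which $b,b'$ belong to different blocks. Since $K'$ is still red-connected, some row of $K'$ has a red edge between columns of different blocks. The corresponding edge in row $a$ is red and both rungs are blue. This violates the square rule. ∎

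## 4. Adding a point to a pinwheel

Suppose a restriction at $\sigma$ is the pinwheel (3). A displayed tile of a restriction comes from an original tile, whose *full* source and target sets we take to extend the displayed ones. The *bit* of an outside point on that tile is $1$ if the point lies in the full source set, and $0$ otherwise.

Put $(C_0,C_1,C_2,C_3)=(X,U,Y,W)$, with indices modulo $4$. The *signature* of an outside point $z$ is $(\beta;k_0k_1k_2k_3)$. Here $\beta$ is its bit on the centre, and $k_i$ is the sum of its bits $\beta_c$ on the two tiles $t_c$ with $c\in C_i$. Write $z'=\sigma(z)$.

**Lemma 8.** *Up to cyclic shifts of $k=k_0k_1k_2k_3$, the signature is one of*
$$(0;2001),\ (0;2200),\ (0;2210),$$
$$(1;0000),\ (1;2222),\ (1;2000),\ (1;2110),\ (1;2121).$$
*Moreover, in the six-point restriction obtained by adding $z$, every tile disjoint from the nine extended pinwheel tiles is present.*

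*Proof.* Measure sets of bijections in units of $12$. A six-point tile whose source set has $1,2,3,4,5$ points has volume $10,4,3,4,10$ respectively, and the total volume is $60$. Put $|k|=\sum k_i$. The nine old tiles leave uncovered a volume of $18+|k|$ if $\beta=0$, and $24+|k|$ if $\beta=1$.

A tile disjoint from them has the form $[Az\to B]$ with $z\notin A$ and $z'\notin B$. Encode it by the four-element set $F=A\cup(o'UW\setminus B)$. Let $F(\cdot)$ be its indicator function and $f_i=|F\cap C_i|$. Let $o_i$ be $o$ for even $i$ and $o'$ for odd $i$. Disjointness from the old tiles means exactly that
$$F(o)+F(o')+\beta\ne1,\qquad F(o_i)+F(c)+f_{i+1}+\beta_c\ne2\quad(c\in C_i).$$

The second condition can be solved in each class separately. The table lists all types of $F$ up to rotation. A dot is an unrestricted digit.

| $F\cap\{o,o'\}$ | $f_0f_1f_2f_3$ | required $k$ | number of sets $F$ | volume of each |
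|---|---|---|---|---|
| $\emptyset$ | 2200 | ·0·2 | $1$ | 3 |
| $\emptyset$ | 2020 | 0202 | $1$ | 10 |
| $\emptyset$ | 2110 | 21·2 | $2-k_2$ | 4 |
| $\emptyset$ | 2101 | 2·0· | $(2-k_1)k_3$ | 3 |
| $\emptyset$ | 2011 | 001· | $k_3$ | 4 |
| $\emptyset$ | 1111 | 1111 | $1$ | 3 |
| $o$ | 2100 | ··02 | $2-k_1$ | 4 |
| $o$ | 2010 | 2012 | $1$ | 10 |
| $o$ | 2001 | 2·2· | $k_3$ | 4 |
| $o$ | 1200 | ·000 | $2$ | 3 |
| $o$ | 0210 | ·21· | $1$ | 3 |
| $o$ | 0201 | ·02· | $2-k_3$ | 4 |
| $o$ | 1110 | ·110 | $k_0$ | 4 |
| $o$ | 1101 | ··21 | $k_0(2-k_1)$ | 3 |
| $oo'$ | 2000 | 200· | $1$ | 4 |
| $oo'$ | 1100 | ·102 | $k_0$ | 3 |
| $oo'$ | 1010 | 1212 | $1$ | 4 |

Types 2020 and 1010 have two distinct rotations, type 1111 has one, and the others have four. For $\beta=0$ we use the rows marked $\emptyset$ or $oo'$. For $\beta=1$ we use those marked $o$ or $oo'$. Summing over distinct rotations gives the following available volumes, shown as (for $\beta=0$)/(for $\beta=1$), for the 24 cyclic words.

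| $k$ | volume | $k$ | volume | $k$ | volume | $k$ | volume |
|---|---|---|---|---|---|---|---|
| 0000 | 0/**24** | 2000 | 7/**26** | 2011 | 0/0 | 2120 | 0/23 |
| 1000 | 0/6 | 2100 | 3/15 | 2111 | 0/6 | 2211 | 4/3 |
| 1100 | 4/0 | 2010 | 0/12 | 2200 | **22**/12 | 2121 | 4/**30** |
| 1010 | 0/0 | 2001 | **21**/4 | 2020 | 10/16 | 2220 | 3/8 |
| 1110 | 0/4 | 2110 | 3/**28** | 2210 | **23**/13 | 2221 | 0/15 |
| 1111 | 3/0 | 2101 | 6/3 | 2201 | 3/10 | 2222 | 0/**32** |

For example, for $(1;2110)$ the shifts 2110, 1102, 1021, 0211 contribute $8$, $4+3$, $4+6$ and $3$. The available volume reaches the required volume only at the bold entries, and there the two are equal. Both assertions follow. ∎

Let $P$ be the full source set of the centre. A point of $P$ is *simple* if its word $k$ is a shift of 2000. The *shadow* of $z\in P$ is the restriction to $\{z\}\cup X\cup Y$, with $o$ sent to $o'$ if $z\neq o$.

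**Lemma 9.** *In any pinwheel, at most one point has word 0000 or 2222, and at most five have word 0000, 2222, 2121 or 1212. If a tiling contains a pinwheel, it contains one for which no word is a shift of 2110.*

*Proof.* For $z\ne o$, the non-central tiles of the shadow come from those $F$ that contain exactly one of $o,o'$. Encode them by the triples $F\setminus\{o,o'\}$. In this encoding the original pinwheel consists of the triples $C_i\cup\{c\}$ with $c\in C_{i+1}$. Its *mirror* is the pinwheel with $c\in C_{i-1}$ instead. The first table gives the following shadows.

- For 0000 and 2222, the shadow is the mirror.
- For 2121, let $u\in U$ and $w\in W$ have bit $1$, with partners $u^*,w^*$. The triples are $Xu$, $Xw^*$, $Yu^*$, $Yw$, $yuw^*$ and $xu^*w$, for $x\in X$, $y\in Y$. This is the pinwheel with classes $X,\ uw^*,\ Y,\ u^*w$.
- For 2000, there are six triples.
- For 2110, there are seven triples. Two belong to the original pinwheel and none to its mirror.

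These facts apply equally when we start from any shadow that is a pinwheel. Hence the pinwheel shadows of two different points are different, and they share the pairing of the four source points or the pairing of the four target points. It follows that all pinwheel shadows share the source pairing, or all share the target pairing. There are three choices for the other pairing and two cyclic orders. So there are at most six pinwheel shadows, including that of $o$. This proves the two bounds.

Suppose a point has word 0000. Then no point has a shift of 2110, because its seven triples would include two from the mirror and also none from the mirror.

It remains to show that a shift of 2110 produces a pinwheel with a word 0000. By rotation take $k=1102$, with bit $1$ on $t_{x_2}$ and $t_{u_2}$. By Lemma 8 the six-point restriction contains
$$[ox_1\to U],\quad [ov\to o'z'],\quad[Y\to u_1v'],\quad[oy\to W],\quad[zx_2\to u_1w]$$
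for $v\in\{z,x_2\}$, $v'\in\{o',z'\}$, $y\in Y$ and $w\in W$. Indeed, each of these is an old tile or is disjoint from all nine. Fixing $x_1\mapsto u_2$ gives a pinwheel for which $x_1$ has signature $(1;0000)$. ∎

## 5. Bounding the simple points

Let $z$ have signature $(1;0200)$. Put $Y^+=Y\cup\{z\}$, $W_1=\{o',z'\}$ and $W_2=W$. Consider the sixteen tiles
$$\lambda_x=[ox\to U],\quad \mu_{yj}=[oy\to W_j],\quad \rho_{uj}=[Y^+\to W_ju],\quad \nu_{w_1w_2}=[X\to w_1w_2],$$
where $x\in X$, $y\in Y^+$, $u\in U$, $j\in\{1,2\}$ and $w_j\in W_j$. They are disjoint, have total volume $60$, and include the nine old tiles. By Lemma 8 they form the six-point restriction, which we call $\Delta_z$.

For $y\in Y^+$ and $w\in W_j$, sending $y$ to the other point of $W_j$ restricts $\Delta_z$ to a pinwheel $\Pi(y,w)$. Fix a point $s$ outside $\Delta_z$, and denote its bits by the names of the tiles. Its signature for $\Pi(y,w)$ is
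$$(\mu_{yj};\,L\,R_j\,M_{yj}\,N_w), \tag{5}$$
where
$$L=\sum_x\lambda_x,\qquad R_j=\sum_u\rho_{uj},\qquad M_{yj}=\sum_{y'\ne y}\mu_{y',3-j},$$
and $N_w$ is the sum of the two $\nu$-bits with $w$ as an index. Call $s$ *plain* if, for both $j$, the bit $\mu_{yj}$ does not depend on $y$.

**Lemma 10.** *If $s$ is not plain, then one of the following holds for some $y_0\in Y^+$.*

(I) *$\mu_{yj}=1$ exactly when $y=y_0$. Also $L=R_1=R_2=0$, and all $\nu$-bits are $1$.*

(II) *$\mu_{yj}=0$ exactly when $y=y_0$. Also $N_w=1$ for all $w\in W_1\cup W_2$.*

*Proof.* Suppose $\mu_{yj}$ varies with $y$, and let $w\in W_j$. By Lemma 8, the only triples $(L,R_j,N_w)$ allowing both leading bits are $(0,2,0)$, $(0,0,2)$ and $(0,2,1)$.

The first requires $M_{yj}$ to take both values $0$ and $2$, which is impossible. In the second, $M_{yj}=0$ exactly when $\mu_{yj}=1$, which gives the $\mu$-bits in (I). In the third, $M_{yj}=2-\mu_{yj}$, which gives those in (II). Applying this to all $j$ and $w$ gives the remaining statements. ∎

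The *prefix* of a signature omits its last digit. By Lemma 8, the prefix forces that digit to a single value, $0$ or $2$, except in the following cases:

| prefix | possible last digits |
|---|---|
| $(1;000)$ | 0, 2 |
| $(0;200)$ | 1, 2 |
| $(0;022)$ | 0, 1 |
| $(1;021),\ (1;102),\ (1;212)$ | 1 |

Now let $Z$ be a set of at least two points of signature $(1;0200)$, and put $\Omega=\sigma(Z)\cup\{o'\}$. Rematch $Z\cup\{o\}$ to $\Omega$ in any way, say with $o\mapsto\omega$. The centre and all $t_x,t_u,t_y$ survive, with $\omega$ in place of $o'$. By Lemma 4 we again have a pinwheel, and all prefixes are unchanged. Points of $Z$ therefore have bit $0$ on its last two tiles $[X\to\omega w]$. So these tiles depend only on $\omega$ and $w\in W$, and we call them $\nu_{\omega w}$.

Fix $z\in Z$. By rematching, we can form $\Delta_z$ with $W_1$ equal to any pair in $\Omega$, and its $\nu$-tiles are those just defined. By Lemma 10, every other point of $Z$ is plain, with $\mu_{y1}=1$ and $\mu_{y2}=0$. Hence the six $\mu$-tiles are the same for every rematching.

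**Lemma 11.** *In this setting, let $s\notin Z$ be an outside point and fix $w\in W$.*

(a) *The point $s$ is not of type (II), and its word is not 2121 or 1212.*

(b) *If $s$ has prefix $(0;200)$, at most one of its bits $\nu_{\omega w}$, $\omega\in\Omega$, is zero.*

(c) *If its prefix is neither $(0;200)$ nor $(1;000)$, these bits are all equal.*

*Proof.* As $|\Omega|\ge3$, we can choose $W_1$ so that $N_w$ is even. This excludes type (II) for that choice, and hence for all choices.

Suppose the prefix is $(1;021)$, $(1;102)$ or $(1;212)$. Then $N_\omega=1$ for both $\omega\in W_1$. For our choice of $W_1$, the two sums indexed by $W_2$ are therefore $0$ and $2$. This forces the prefix $(1;000)$ in (5) for $j=2$ and every $y$. So all $\mu_{y1}$ vanish, contradicting the leading bit $1$ of $s$.

The word 1212 has $M_{z1}=1$ and $L=1$, which is neither plain nor of type (I). This proves (a).

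Now let $W_1$ be arbitrary. If the prefix is $(0;022)$, then $s$ is plain, with $\mu_{y1}=0$ and $\mu_{y2}=1$. Its signature for $\Pi(y,w)$ is $(1;0\,R_2\,0\,N_w)$, so $N_w$ is even by Lemma 8. With the table of prefixes, this proves (c).

If the prefix is $(0;200)$, then $s$ is plain and all its $\mu$-bits vanish. Its signature for $\Pi(y,w)$ is $(0;2\,R_2\,0\,N_w)$. If $N_w=0$, then $R_2=2$, and all four $\nu$-bits vanish. This contradicts $N_\omega\ge1$ and proves (b). ∎

**Lemma 12.** *If two points have signature $(1;0200)$, then two distinct tiles have the same full target set.*

*Proof.* Call the points $z,\tilde z$. Every point outside $\Delta_z$ is plain or of type (I). It suffices to show that all points of type (I) have the same $y_0$. The two tiles $\mu_{y1}$ with $y\ne y_0$ then have equal bits everywhere.

Suppose instead that $s_1,s_2$ are of type (I) with distinguished points $y_1\ne y_2$. Let $y_3$ be the third point of $Y^+$. For $\Pi(y_3,o')$, both $y_3$ and $\tilde z$ have signature $(1;0200)$, and $s_1,s_2$ have signature $(0;0012)$. Use the centre of this pinwheel as the base. Write $X=\{x,x^*\}$ and take a position sending $x^*$ into $W_2$.

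For either row $a\in\{y_3,\tilde z\}$, form $\Delta_a$ from this pinwheel. By Lemma 10, $s_i$ is again of type (I) with distinguished point $y_i$, and the other row is plain. The cell $ay_i$ has tile $\mu_{y_i1}$, and the cell $ax$ has a $\nu$-tile. Reading off the bits, we find that in both rows:

- $y_1s_1$, $y_2s_2$, $xs_1$ and $xs_2$ are red;
- $y_1s_2$, $y_2s_1$, $y_1y_2$, $xy_1$ and $xy_2$ are blue.

The rungs at $y_1$ and $y_2$ are blue. By the square rule the rungs at $s_1$ and $s_2$ are red, so $s_1s_2$ is red in at least one of the rows.

In that row $y_1,s_1,s_2,y_2$ is an induced red path, and $x$ is joined in red to exactly its two middle vertices. For the pinwheel given by Lemma 4, the point $x$ therefore has bit $0$ on the centre and on one tile of each class. But every signature with leading bit $0$ contains a digit $2$. ∎

**Lemma 13.** *Under (F), at most three points have signature $(1;0200)$.*

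*Proof.* Otherwise take $|Z|=4$, so that $|\Omega|=5$, and fix $w\in W$. Let $T$ and $T'$ be the sets of points with prefixes $(0;200)$ and $(1;000)$.

Rematch these sets by arbitrary bijections $\pi:T\to\sigma(T)$ and $\pi':T'\to\sigma(T')$. The centre and all $t_x,t_u,t_y$ survive, so we again have a pinwheel with the same prefixes. Let $A_\omega=A_\omega(\pi,\pi')$ be the full source set of $\nu_{\omega w}$. By Lemmas 9 and 11:

1. each point of $T$ is missing from at most one $A_\omega$;
2. each $A_\omega$ misses at most one point of $T'$;
3. the five sets have a common trace $H(\pi,\pi')$ outside $T\cup T'$.

If some $A_\omega$ contains two given points of $T$, or two given points of $T'$, then exchanging their images preserves that tile and hence $H$. By 1, it follows that $H$ does not depend on $\pi$.

By (F), a source set $A$ determines its target set. So it can occur as $A_\omega$ for only one $\omega$, and only for prescribed images of $A\cap T$ and $A\cap T'$.

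Fix $\pi'$ and choose $\pi$ uniformly. A given $A$ occurs with probability at most $1/\binom{|T|}{|A\cap T|}$. Once $A\cap T'$ is given, (F) allows at most two values of $|A\cap T|$. So the expected number of $\omega$ with any given trace $A_\omega\cap T'$ is at most $2$.

For two points of $T'$, the expected number of sets $A_\omega$ missing one of them is therefore at most $4$, by 2. Thus for some $\pi$, one of the five sets contains both. Hence $H$ does not depend on $\pi'$ either.

Finally, choose both $\pi$ and $\pi'$ uniformly and independently. By 2 and (F), there are at most four possible pairs $(|A_\omega\cap T|,|A_\omega\cap T'|)$. By the same count, each pair is attained by at most one $\omega$ on average. This gives $5\le4$. ∎

**Lemma 14.** *A pinwheel cannot have both a point with word 0200 or 0002 and a point with word 2000 or 0020.*

*Proof.* Use the centre as the base, at a position where $\sigma(X)$ meets both $U$ and $W$. Consider the four columns $X\cup Y$.

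If $z$ has word 0200, the cells $zy$ have tiles $\mu_{y1}$, and one of the cells $zx$ has a $\nu$-tile. So row $z$ has exactly one red edge, namely $X$. By rotation, a row with word 0002 has the single red edge $Y$. Likewise, a row with word 2000 or 0020 has a single blue edge, namely $\sigma^{-1}(U)$ or $\sigma^{-1}(W)$.

Two rows of the different kinds would share one red edge and one blue edge, and differ on the other four edges. Those four edges connect all four columns, so the square rule makes all four rungs the same colour. One of the two shared edges then violates the square rule. ∎

**Proof of Theorem 1.** Suppose $f$ is nonconstant and fixes no intersection. By Proposition 7, $\mathcal T_f$ contains a pinwheel. By Lemma 9, choose one for which no word is a shift of 2110. Let $P$ be the full source set of its centre.

By Lemma 13 and rotation, each of the words 0200 and 0002 occurs at most three times. Each of 2000 and 0020 occurs at most once. Otherwise Lemma 12, applied to the inverse tiling, would give two tiles with the same source set, contrary to (F). By Lemma 14, at most two different simple words occur.

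If no simple word is repeated, then Lemma 9 gives $|P|\le1+5+2=8$. If one is repeated, it is 0200 or 0002, and Lemma 11(a) excludes 2121 and 1212. Then $|P|\le1+1+6=8$. But $|P|\in\{p,n-p\}$, a contradiction. ∎

## 6. Orientations

We use the Nešetřil–Rödl theorem [6], in the form stated in [4, Theorem 2.9]. A relational structure is *irreducible* if every two of its points lie in a common tuple of some relation other than the order.

**Theorem (Nešetřil–Rödl).** *Let $\mathcal K$ be the class of finite linearly ordered structures in a relational language that contain no induced copy of any member of a given family of irreducible structures. For $\mathbf A,\mathbf B\in\mathcal K$ and $m\ge1$ there is $\mathbf C\in\mathcal K$ such that every $m$-colouring of the copies of $\mathbf A$ in $\mathbf C$ is constant within some copy of $\mathbf B$.*

Using this theorem to reduce a comparison of colouring problems to a recolouring is a known idea from the study of forbidden pattern problems; see [1].

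**Proof of Theorem 2.** Gruslys [3] proved that FIP implies CH. For the converse, put $\mathcal X=[r]^{(p)}$, and suppose $f:\mathcal X\to\mathcal X$ is nonconstant and fixes no intersection. Then $2\le p<r$.

Let $\mathcal K$ consist of the ordered $r$-uniform hypergraphs in which some $p$-sets carry one colour from $\mathcal X$, subject to the following rule: in each edge, all $p$-subsets are coloured, and not all alike. Represent the edges and the colours by symmetric relations on distinct points. Every violation of these conditions is witnessed on the points of a single tuple, so the Nešetřil–Rödl theorem applies.

Let $\mathbf B$ be a disjoint union of edges, one for each nonconstant colouring $g:\mathcal X\to\mathcal X$. Apply the theorem once for each colour, with $\mathbf A$ a single $p$-set of that colour. We obtain $\mathbf C\in\mathcal K$ with the following property. For every new colouring $\chi$ of its $p$-sets by $\mathcal X$, there are a map $\varphi:\mathcal X\to\mathcal X$ and a copy of $\mathbf B$ in which each set of old colour $I$ has new colour $\varphi(I)$.

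The hypergraph of $\mathbf C$ satisfies the Caro–Hansberg colouring condition, since uncoloured sets may be coloured arbitrarily. Suppose it has a good orientation. Choose $\chi(A)$ with $d_{\chi(A)}(A)=0$, and take the resulting $\varphi$. For each nonconstant $g$, the orientation of the corresponding edge gives a permutation $\sigma$ of $[r]$ with
$$\sigma(x)\ne\varphi(g(x))\quad\text{for all }x\in\mathcal X. \tag{6}$$

If $\varphi$ is not injective, choose a nonconstant $g$ with $\varphi\circ g$ constant. Then (6) is impossible. If $\varphi$ is bijective, choose $g=\varphi^{-1}\circ f$. Then (6) is impossible because the tiles $[x\to f(x)]$ cover all permutations. So there is no good orientation, and $\mathrm{CH}(r,p)$ fails. ∎
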